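\documentclass{article}
\usepackage{amsmath,amsthm,amssymb,mathtools,fullpage}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\inp}[2]{\langle #1,#2\rangle}
\newcommand{\RR}{\mathbb R}
\newcommand{\Sph}{\mathbb S^{d-1}}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cH}{\mathcal H}
\DeclareMathOperator{\Ex}{\mathbb E}
\DeclareMathOperator{\sign}{sgn}
\DeclareMathOperator{\signrank}{signrk}
\DeclareMathOperator{\vol}{vol}

\title{Sharper Rectangle Bounds for Approximate Sign Rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bindua, Hatami, Karimi, and Robere showed that, for fixed $\epsilon<1/2$, an $m\times n$ sign matrix of $\epsilon$-approximate sign-rank $d$ has a monochromatic rectangle of size $d^{-O(d)}m\times d^{-O(d^2)}n$. We improve this to
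\[
\frac m4\;\times\;\frac18\left(\frac{1-2\epsilon}{24d^2}\right)^{d-1}n .
\]
For rectangles containing a constant fraction of the rows, this is optimal up to a constant factor in the exponent, simultaneously in $d$ and $\epsilon$. When $1-2\epsilon\le d^{-\Omega(1)}$, it is optimal in the same sense among all rectangles.

As a consequence, the lower bound on the approximate sign-rank of $d$-dimensional half-spaces with constant margin rises from $\Omega(\sqrt{d/\log d})$ to $\Omega(d/\log d)$. This leaves a factor of $\log d$ to the upper bound $d$. We determine the exact order in two neighbouring regimes. It is $\Theta(d)$ on the sphere with constant error and polynomially small margin, and $\Theta(d/\log d)$ on the cube with constant margin and $1-2\epsilon=d^{-\Theta(1)}$. The proof replaces the earlier density increment with a single application of a random cutting.
\end{abstract}

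\section{Introduction}

The \emph{sign-rank} of a matrix $A\in\{\pm1\}^{m\times n}$, written $\signrank(A)$, is the least dimension in which its columns can be represented by points $v_j$ and its rows by vectors $u_i$ so that $A_{i,j}=\sign\inp{u_i}{v_j}$. It characterizes unbounded-error communication complexity~\cite{PS86}. In learning theory, where rows are concepts and columns are domain elements, it counts the features needed to turn a concept class into a class of linear classifiers.

\paragraph{Approximate sign-rank.}
Chornomaz, Moran, and Waknine~\cite{CMW25} proposed a version in which the classifier may err on part of the data. We state it for \emph{partial} sign matrices, where $\star$ marks an undefined entry.

\begin{definition}[\cite{CMW25}]
For $A\in\{\pm1,\star\}^{m\times n}$, the \emph{$\epsilon$-approximate sign-rank} $\signrank_\epsilon(A)$ is the least $d\ge1$ admitting points $v_1,\dots,v_n\in\RR^d$ with the following property. Given any row $i$ and any distribution $\mu$ on $\{j:A_{i,j}\ne\star\}$, some $u\in\RR^d$ has
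$\Pr_{j\sim\mu}[\sign\inp u{v_j}\ne A_{i,j}]\le\epsilon$.
\end{definition}

Throughout the paper $\epsilon\in[0,1/2)$, and we call
\[
\beta\coloneqq1-2\epsilon
\]
the \emph{advantage}. A rectangle $R\times S\subseteq[m]\times[n]$ is \emph{monochromatic} if it does not contain both a $+1$ and a $-1$. Its \emph{density} is $|R||S|/(mn)$. The main theorem of Bindua, Hatami, Karimi, and Robere, which to our knowledge is the best previous result of its kind, is the following.

\begin{theorem}[{\cite[Theorem~1.3]{BHKR26}}]\label{thm:old}
If $A\in\{\pm1,\star\}^{m\times n}$ and $\signrank_\epsilon(A)\le d$, then $A$ has a monochromatic rectangle with $|R|\ge d^{-O_\epsilon(d)}m$ and $|S|\ge d^{-O_\epsilon(d^2)}n$.
\end{theorem}

They deduced that the approximate sign-rank of large-margin half-spaces in dimension $d$ lies between $\Omega(\sqrt{d/\log d})$ and $d$, and asked for this gap to be closed.

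\subsection{Our Results}

We remove the dependence on $d$ from the number of rows in Theorem~\ref{thm:old}, and reduce the exponent for the columns from quadratic to linear. This closes the gap for large-margin half-spaces up to a logarithmic factor.

\subsubsection{Large Monochromatic Rectangles}

\begin{theorem}[Main theorem]\label{thm:main}
If $A\in\{\pm1,\star\}^{m\times n}$ and $\signrank_\epsilon(A)\le d$, then $A$ has a monochromatic rectangle $R\times S$ with
\[
|R|\;\ge\;\frac m4\qquad\text{and}\qquad|S|\;\ge\;\frac18\left(\frac{\beta}{24d^2}\right)^{d-1}n .
\]
Moreover, for every $\alpha\in(0,1)$ there is a distribution over sets $S\subseteq[n]$ of size at least $\frac18\bigl(\frac{\alpha\beta}{12d^2}\bigr)^{d-1}n$ such that, for every row $i$, the rectangle $\{i\}\times S$ is monochromatic with probability at least $1-\alpha$.
\end{theorem}

The rectangle in Theorem~\ref{thm:main} has density at least $(\beta/(32d^2))^d$. This gives a convenient form for lower bounds.

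\begin{corollary}\label{cor:density}
If all monochromatic rectangles of $A$ have density at most $\rho$, then $k=\signrank_\epsilon(A)$ satisfies
$k\ln(32k^2/\beta)\ge\ln(1/\rho)$.
\end{corollary}

For example, if $A\in\{\pm1\}^{n\times n}$ has operator norm $\|A\|$, one may take $\rho=\|A\|^2/n^2$. This yields $\signrank_\epsilon(A)=\Omega_\epsilon(\log(n/\|A\|)/\log\log n)$, the square of the bound in~\cite[Corollary~1.5]{BHKR26}.

\subsubsection{Large-Margin Half-Spaces}

For $\gamma\in(0,1)$, let $\cQ^d_\gamma$ be the partial matrix indexed by $y,x\in\{\pm1\}^d$ whose entry is $\sign\inp xy$ when $|\inp xy|>\gamma d$, and $\star$ otherwise.

\begin{theorem}[The cube]\label{thm:cube}
For all $d\ge1$, $\gamma\in(0,1)$ and $\epsilon\in[0,1/2)$,
\[
\frac{(1-\gamma)^2\,d}{4\ln(32d^2/\beta)}\;\le\;\signrank_\epsilon(\cQ^d_\gamma)\;\le\;d .
\]
If $\beta\le\gamma/2$, then also $\signrank_\epsilon(\cQ^d_\gamma)\le\lceil d/b\rceil+1$, where $b=\lfloor\log_2(\gamma/\beta)\rfloor$.
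\end{theorem}

For fixed $\epsilon$ and $\gamma$, the lower bound is $\Omega(d/\log d)$. For fixed $\gamma$ and $c>0$, the bounds match throughout the range $2^{-d}\le\beta\le d^{-c}$, where they give
\[
\signrank_\epsilon(\cQ^d_\gamma)=\Theta\!\left(\frac d{\log(1/\beta)}\right).
\]

On the sphere we obtain a tight bound at constant error. Let $\cH^d_\gamma$ be indexed by $y,x\in\Sph$, with entry $\sign\inp xy$ when $|\inp xy|>\gamma$, and $\star$ otherwise. By its approximate sign-rank we mean the maximum over its finite submatrices.

\begin{theorem}[The sphere]\label{thm:sphere}
There is an absolute constant $C$ such that for all $d\ge2$, $\gamma\in(0,1)$ and $\epsilon\in[0,1/2)$,
\[
\frac{d}{\ln(32d^2/\beta)}\,\ln\frac1{\gamma+C/\sqrt d}\;\le\;\signrank_\epsilon(\cH^d_\gamma)\;\le\;d .
\]
In particular, for fixed $\epsilon$ and $c>0$, we have $\signrank_\epsilon(\cH^d_\gamma)=\Theta(d)$ whenever $\gamma\le d^{-c}$.
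\end{theorem}

The VC dimension of $\cH^d_\gamma$ is at most $1/\gamma^2$. Hence for $\gamma=d^{-c}$ with $c<1/2$, this linear bound does not follow from the VC bound of~\cite[Theorem~1.7]{BHKR26}.

\subsubsection{Optimality of the Rectangle Theorem}

\begin{theorem}\label{thm:optimal}
There is an absolute constant $C$ such that the following hold for every $d\ge2$.
\begin{enumerate}
\item[\textup{(a)}] There is $A\in\{\pm1\}^{n\times n}$ with $\signrank(A)\le d$ such that, for every $t\ge1$, every monochromatic rectangle with $|R|\ge e^{-t}n$ has $|S|\le(Ct/d)^{d/2}n$.
\item[\textup{(b)}] If $\beta\le1/4$, there is a partial sign matrix $A$ with $\signrank_\epsilon(A)\le d$ whose monochromatic rectangles all have density at most $\beta^{(d-1)/48}$.
\item[\textup{(c)}] If $\beta\le1/(9d)$, there is a total sign matrix $A$ with $\signrank_\epsilon(A)\le d$ whose monochromatic rectangles all have density at most $9(6d\beta)^{d-1}$.
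\end{enumerate}
\end{theorem}

Let $d$ be large. Using (a) when $\beta\ge1/d$ and (b) otherwise, we see that the best column density that can be guaranteed together with $|R|\ge m/4$ is $(\beta/d)^{\Theta(d)}$. When $\beta\le d^{-c}$ for a fixed $c>0$, part (b) shows that $(\beta/d)^{\Theta(d)}$ is also the best density among rectangles of any shape. By (c), the exponent $d-1$ of $\beta$ in Theorem~\ref{thm:main} cannot be lowered at all.

\subsubsection{Approximate versus Probabilistic Sign-Rank}

The \emph{probabilistic sign-rank} $\widetilde{\signrank}_\epsilon(A)$ of Alman and Williams~\cite{AW17} is the least $r$ such that some distribution on sign matrices of sign-rank at most $r$ gets each defined entry of $A$ right with probability at least $1-\epsilon$. It never exceeds $\signrank_\epsilon(A)$, and \cite[Problem~1.14]{BHKR26} asks how the two compare. For partial matrices, allowing a small change in the error, we determine the largest ratio up to a factor of $\log\log n$.

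\begin{corollary}\label{cor:prob}
The maximum of $\signrank_{1/3}(A)/\widetilde{\signrank}_{1/4}(A)$ over $n\times n$ partial sign matrices is $O(\log n)$ and $\Omega(\log n/\log\log n)$.
\end{corollary}

\subsection{Technical Overview}

Say that $u\in\RR^d$ \emph{splits} a set $X\subseteq\RR^d$ if the function $x\mapsto\sign\inp ux\in\{-1,0,1\}$ is not constant on $X$.

\paragraph{The earlier argument.}
We start from the same two observations as~\cite{BHKR26}. By the minimax theorem, each row has a random classifier that errs on each defined entry with probability at most $\epsilon$. If the row takes both signs on a set of columns, this classifier splits the corresponding points with probability at least $\beta$.

The geometric theorem of~\cite{BHKR26} supplies $d$ sets of density $d^{-O(d)}$, not all of which can be split by one hyperplane. A uniformly chosen one is therefore split with probability at most $1-1/d$. To get below $\beta$, the construction is repeated about $d\log(1/\beta)$ times, and this repetition produces the exponent $d^2$.

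\paragraph{Avoiding most hyperplanes at once.}
Sets of density $d^{-O(d)}$ already suffice to make the splitting probability small.

\begin{theorem}[Hyperplane avoidance]\label{thm:geo}
Let $v_1,\dots,v_n\in\RR^d$ and $\delta\in(0,1]$. There is a distribution over sets $S\subseteq[n]$ with
\[
|S|\;\ge\;\frac18\left(\frac\delta{12d^2}\right)^{d-1}n
\]
such that every $u\in\RR^d$ splits $\{v_j:j\in S\}$ with probability at most $\delta$.
\end{theorem}

Theorem~\ref{thm:main} follows by taking $\delta=\alpha\beta$, with no iteration. To prove Theorem~\ref{thm:geo}, we may assume by minimax that $u$ is drawn from a known distribution. We sample $N\approx d^2/\delta$ hyperplanes from it and triangulate their arrangement into $O(N)^{d-1}$ cones. The cone containing a given point depends on only $d^2$ of the samples, so a fresh sample splits it with probability at most $d^2/(N+1)$. Some cone is then both rarely split and rich in points.

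\subsection{Related works and open questions}

\paragraph{Cuttings.}
Theorem~\ref{thm:geo} is a form of the cutting lemma, and its method of proof is classical. Random sampling with the bottom-vertex triangulation goes back to Clarkson~\cite{Cla88}; see also~\cite{CS89,CF90}. The symmetry argument we use is the sampling lemma in the form given by G\"artner and Welzl~\cite{GW01}. Ezra, Har-Peled, Kaplan, and Sharir~\cite{EHKS20} track the dependence on the dimension, including the quadratic number of hyperplanes that define a simplex. Braverman, Kol, Moran, and Saxena~\cite{BKMS19} use this triangulation to obtain $(d/\delta)^{O(d)}$ containers for half-spaces. We give a full proof because we need explicit constants and cannot assume general position. Our contribution is the application to approximate sign-rank, together with the matching bounds.

\paragraph{Rectangles and exact sign-rank.}
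Alon, Pach, Pinchasi, Radoi\v ci\'c, and Sharir~\cite{APPRS05} found monochromatic rectangles of density $2^{-O(d)}$ in matrices of sign-rank $d$. The closest predecessor of Theorem~\ref{thm:main} is due to Fox, Pach, and Suk~\cite{FPS16}, who used cuttings to obtain rectangles of size $\Omega(m)\times(td)^{-O(d)}n$ when each row is a Boolean combination of $t$ half-spaces. Rows of small approximate sign-rank are majorities of $t=O_\epsilon(\log n)$ half-spaces~\cite[Lemma~5.3]{BHKR26}, so their result applies here, but gives a density that decays with $n$. Our bound is independent of $n$ because we only need to avoid most of the hyperplanes of a row.

The exact sign-rank of $\cQ^d_\gamma$ is $\Theta(d)$ for fixed $\gamma$; see~\cite{HHM23,FHV26}. Such bounds do not transfer automatically, since Bun and Juvekar~\cite{BJ26} recently showed that sign-rank can be exponential in approximate sign-rank.

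\paragraph{The remaining logarithm.}
For fixed $\epsilon$ and rectangles of unrestricted shape, we have not determined the optimal density.

\begin{problem}
For fixed $\epsilon\in(0,1/2)$, does $\signrank_\epsilon(A)\le d$ force a monochromatic rectangle of density $2^{-O(d)}$?
\end{problem}

A positive answer would give $\signrank_\epsilon(\cQ^d_\gamma)=\Theta(d)$ for fixed $\epsilon$ and $\gamma$. By Theorem~\ref{thm:optimal}(a), such a rectangle can in general contain only a $2^{-\Omega(d)}$ fraction of the rows. It therefore cannot come from better constants in Theorem~\ref{thm:geo}.

\paragraph{Organization.}
Section~\ref{sec:basic} contains two basic facts about random classifiers. Section~\ref{sec:geo} proves Theorem~\ref{thm:geo}. Section~\ref{sec:rect} derives Theorem~\ref{thm:main} and its applications, and Section~\ref{sec:optimal} proves Theorem~\ref{thm:optimal}.

\section{Basic properties of approximate sign-rank}\label{sec:basic}

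We use the convention $\sign(0)=0$. The results also hold under the convention $\sign(0)=1$: our lower bounds control the three-valued sign, and our constructions never produce a zero on a defined entry.

\subsection{A dual formulation}

The next statement is the minimax theorem, applied to each row separately.

\begin{proposition}[{\cite[Proposition~2.1]{BHKR26}}]\label{prop:dual}
A matrix $A\in\{\pm1,\star\}^{m\times n}$ has $\signrank_\epsilon(A)\le d$ if and only if there are points $v_1,\dots,v_n\in\RR^d$ and finitely supported distributions $\eta_1,\dots,\eta_m$ on $\RR^d$ such that
\[
\Pr_{u\sim\eta_i}[\sign\inp u{v_j}\ne A_{i,j}]\le\epsilon\qquad\text{whenever }A_{i,j}\ne\star .
\]
\end{proposition}

When the inner products are non-zero, this condition is equivalent to
\begin{equation}\label{eq:advantage}
A_{i,j}\cdot\Ex_{u\sim\eta_i}\sign\inp u{v_j}\;\ge\;\beta .
\end{equation}

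\subsection{Functions with few sign changes}

Our upper bounds trade advantage for dimension through the following lemma.

\begin{lemma}\label{lem:threshold}
Let $w\ge1$ be an integer, and suppose that $g\colon\{0,\dots,L\}\to\{\pm1\}$ changes sign at most $w-1$ times. There is a finitely supported distribution over affine functions $\ell\colon\RR\to\RR$, none of which vanishes at an integer, such that $\Ex\sign\ell(z)=g(z)/w$ for all $z\in\{0,\dots,L\}$.
\end{lemma}

\begin{proof}
Telescoping gives
\[
g(z)=\frac{g(0)+g(L)}2+\sum_{a=1}^L\frac{g(a)-g(a-1)}2\,\sign\!\left(z-a+\tfrac12\right).
\]
At most $w$ of the terms on the right are non-zero, and each of them is the sign of an affine function with no integer root. Give each such function probability $1/w$, and divide the remaining probability equally between the constants $1$ and $-1$.
\end{proof}

\section{Proof of the hyperplane avoidance theorem}\label{sec:geo}

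We first describe the bottom-vertex triangulation of an arbitrary arrangement of homogeneous hyperplanes, and then apply it to a random sample.

\subsection{Preliminaries}

\paragraph{Faces.}
Let $E$ be the standard basis of $\RR^d$, and let $U\supseteq E$ be a finite set of vectors. For $u,x\in\RR^d$, define the closed convex set
\[
C(u,x)\coloneqq\bigl\{z\in\RR^d:\sign\inp uz\in\{0,\sign\inp ux\}\bigr\},
\]
and put
\[
F_U(x)\coloneqq\bigcap_{u\in U}C(u,x),\qquad L_U(x)\coloneqq\bigcap_{u\in U:\ \inp ux=0}u^\perp ,
\]
where an empty intersection is $\RR^d$. The cones $F_U(x)$ are the closed \emph{faces} of the arrangement defined by $U$. If $y\in F_U(x)$, then $F_U(y)\subseteq F_U(x)$ and $L_U(y)\subseteq L_U(x)$.

Since $E\subseteq U$, the faces form a complete fan of pointed polyhedral cones (see~\cite[Lecture~7]{Zie95}). We use two standard properties of this fan. First, the linear span of $F_U(x)$ is $L_U(x)$. Second, every chain of non-zero faces extends to a \emph{flag}, that is, a chain of faces $G_1\subset\dots\subset G_d$ with $\dim G_s=s$.

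\paragraph{The triangulation.}
For $x\ne0$, let $b=b_U(x)$ be the lexicographically least point of the non-empty compact set $\{z\in F_U(x):\|z\|_1=1\}$, and let
\begin{equation}\label{eq:step}
t_U(x)\coloneqq\min\left\{\frac{\inp ux}{\inp ub}:u\in U,\ \inp ub\ne0\right\}.
\end{equation}
The minimum is over a non-empty set because $E\subseteq U$, and every ratio is positive because $b\in F_U(x)$. By the choice of $t_U(x)$, the point $x'=x-t_U(x)b$ lies in $F_U(x)$. A vector $u$ attaining the minimum satisfies $\inp u{x'}=0\ne\inp ux$, so $\dim L_U(x')<\dim L_U(x)$.

Starting from $x_1=x$, set $b_s=b_U(x_s)$ and $x_{s+1}=x_s-t_U(x_s)b_s$ as long as $x_s\ne0$. The dimension drops at each step, so $x_{r+1}=0$ for some $r\le d$. Thus $x$ belongs to the relatively open cone
\[
\Delta_U(x)\coloneqq\Bigl\{\sum_{s=1}^r a_sb_s: a_1,\dots,a_r>0\Bigr\},
\]
which we call the \emph{cell} of $x$. We set $\Delta_U(0)=\{0\}$.

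\begin{lemma}\label{lem:nosplit}
No $u\in U$ splits a cell $\Delta_U(x)$.
\end{lemma}

\begin{proof}
Each $b_s$ lies in $F_U(x_s)\subseteq F_U(x)$. Hence the numbers $\inp u{b_s}$ are all non-negative or all non-positive. The sign of a combination of these numbers with strictly positive coefficients does not depend on the coefficients.
\end{proof}

\paragraph{Counting cells.}

\begin{lemma}\label{lem:count}
As $x$ ranges over $\RR^d$, there are at most $4^d|U|^{d-1}$ distinct cells $\Delta_U(x)$.
\end{lemma}

\begin{proof}
The point $b_s$ depends only on the face $F_U(x_s)$. So the cell is determined by the possibly empty chain $F_U(x_1)\supsetneq\dots\supsetneq F_U(x_r)$. This chain lies in a flag, and a flag has $2^d$ subchains. It remains to show that there are at most $2^d|U|^{d-1}$ flags.

Given a flag, let $L_s$ be the span of $G_s$, and put $G_0=L_0=\{0\}$. We have $L_d=\RR^d$. Each $L_{s-1}$ is an intersection of hyperplanes of the arrangement and has codimension one in $L_s$, so it equals $L_s\cap u^\perp$ for some $u\in U$. There are thus at most $|U|^{d-1}$ choices for $L_{d-1},\dots,L_1$.

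Fix these subspaces and the face $G_{s-1}=F_U(y)$. We claim that there are at most two choices for $G_s=F_U(z)$. Note that $z\in L_s\setminus L_{s-1}$, and consider $u\in U$. If $\inp uy\ne0$, then $\sign\inp uz=\sign\inp uy$, because $y\in F_U(z)$. If $\inp uy=0$, then $u$ is orthogonal to $L_{s-1}$, so $\sign\inp uz$ depends only on which of the two components of $L_s\setminus L_{s-1}$ contains $z$. These signs determine $F_U(z)$, which proves the claim. Applying it for $s=1,\dots,d$ gives the factor $2^d$.
\end{proof}

\paragraph{A cell depends on few hyperplanes.}
Recall Helly's theorem: if finitely many convex sets in an affine space of dimension at most $d-1$ have empty intersection, then some $d$ or fewer of them do.

\begin{lemma}\label{lem:stable}
For every $x\in\RR^d$ there is $W\subseteq U$ with $|W|\le d^2$ such that $\Delta_{U'}(x)=\Delta_U(x)$ whenever $E\cup W\subseteq U'\subseteq U$.
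\end{lemma}

\begin{proof}
Consider one step of the construction, at a point $y\ne0$, and write $b=b_U(y)$. The set $P=\{z\in F_E(y):\|z\|_1=1\}$ is a simplex of dimension at most $d-1$. The set $P^<$ of its points that are lexicographically smaller than $b$ is convex. By the definition of $b$, the family consisting of $P^<$ and the sets $P\cap C(u,y)$, $u\in U$, has empty intersection.

By Helly's theorem, at most $d$ members of the family already have empty intersection. One of them must be $P^<$, since all the others contain $b$. Let $W_y$ consist of the at most $d-1$ vectors $u$ indexing the remaining members, together with one vector attaining the minimum in~\eqref{eq:step} for $y$.

Suppose that $E\cup W_y\subseteq U'\subseteq U$. Then $F_{U'}(y)\cap P$ contains $b$ and is disjoint from $P^<$, so $b_{U'}(y)=b$. Since $U'$ contains a minimizer, we also have $t_{U'}(y)=t_U(y)$.

Now take $W=W_{x_1}\cup\dots\cup W_{x_r}$, which has at most $d^2$ elements. By induction on $s$, the constructions for $U'$ and $U$ produce the same points $x_s$ and $b_s$.
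\end{proof}

\subsection{Proof of Theorem~\ref{thm:geo}}

Call $S\subseteq[n]$ \emph{large} if $|S|\ge\frac18(\delta/(12d^2))^{d-1}n$. There are finitely many large sets, and finitely many sign patterns $(\sign\inp u{v_j})_{j\in[n]}$. By the minimax theorem, it suffices to fix a finitely supported distribution $\nu$ on $\RR^d$ and find one large $S$ such that
\begin{equation}\label{eq:goal}
\Pr_{u\sim\nu}\bigl[u\text{ splits }\{v_j:j\in S\}\bigr]\le\delta .
\end{equation}

\paragraph{Sampling.}
Let $N=\lfloor2d^2/\delta\rfloor$, and draw $u_1,\dots,u_{N+1}$ independently from $\nu$. Put
\[
U^+=E\cup\{u_1,\dots,u_{N+1}\},\qquad U^{(l)}=E\cup\{u_k:k\ne l\},\qquad U=U^{(N+1)} .
\]
Fix $x\in\RR^d$, and call an index $l$ \emph{essential} if $\Delta_{U^{(l)}}(x)\ne\Delta_{U^+}(x)$. Take the set $W$ given by Lemma~\ref{lem:stable} for $U^+$, and for each vector in $W\setminus E$ mark one index at which it was drawn. An unmarked index is not essential, so at most $d^2$ indices are essential. By symmetry, $N+1$ is essential with probability at most $d^2/(N+1)<\delta/2$.

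If $N+1$ is not essential, then $\Delta_U(x)=\Delta_{U^+}(x)$, and $u_{N+1}$ does not split this cell by Lemma~\ref{lem:nosplit}. Since $u_{N+1}$ is independent of $U$, the quantity
\[
p_U(x)\coloneqq\Pr_{u\sim\nu}[u\text{ splits }\Delta_U(x)]
\]
satisfies $\Ex_U\,p_U(x)\le\delta/2$.

\paragraph{Choosing a cell.}
Averaging over $x=v_1,\dots,v_n$, we can fix $U$ with $\frac1n\sum_jp_U(v_j)\le\delta/2$. By Markov's inequality, at least $n/2$ indices $j$ have $p_U(v_j)\le\delta$. Also $|U|\le N+d\le3d^2/\delta$. By Lemma~\ref{lem:count}, some set $S$ of these indices shares a single cell and has
\[
|S|\;\ge\;\frac{n}{2\cdot4^d(3d^2/\delta)^{d-1}}\;=\;\frac18\left(\frac\delta{12d^2}\right)^{d-1}n .
\]
A vector that splits $\{v_j:j\in S\}$ also splits this cell, which proves~\eqref{eq:goal}.\qed

\section{Proof of the monochromatic rectangle theorem}\label{sec:rect}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
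Take $v_1,\dots,v_n$ and $\eta_1,\dots,\eta_m$ from Proposition~\ref{prop:dual}. Let $S$ be the random set given by Theorem~\ref{thm:geo} with $\delta=\alpha\beta$, and fix a row $i$.

Suppose that an outcome $S$ contains columns $j,j'$ with $A_{i,j}=1$ and $A_{i,j'}=-1$. With probability at least $1-2\epsilon=\beta$, a vector $u\sim\eta_i$ classifies both correctly, and then it splits $\{v_j:j\in S\}$. Drawing $S$ and $u$ independently, we obtain
\[
\beta\cdot\Pr_S\bigl[\{i\}\times S\text{ is not monochromatic}\bigr]
\;\le\;\Pr_{S,u}\bigl[u\text{ splits }\{v_j:j\in S\}\bigr]\;\le\;\alpha\beta .
\]
This proves the second assertion.

For the first, take $\alpha=1/2$. For some outcome $S$, at least $m/2$ rows are monochromatic on $S$. Each of these rows omits $+1$ or omits $-1$ on $S$, so at least $m/4$ of them omit the same sign. These rows form $R$.
\end{proof}

\paragraph{Large-margin half-spaces on the cube.}
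We need a standard isoperimetric estimate. We derive it from McDiarmid's inequality~\cite{McD89}: if $f\colon\{\pm1\}^d\to\RR$ is $1$-Lipschitz in Hamming distance and $s\ge0$, then each of the events $f\ge\Ex f+s$ and $f\le\Ex f-s$ has probability at most $e^{-2s^2/d}$ under the uniform distribution.

\begin{lemma}\label{lem:cube}
Every monochromatic rectangle of $\cQ^d_\gamma$ has density at most $e^{-(1-\gamma)^2d/4}$.
\end{lemma}

\begin{proof}
Let $R\times S$ be non-empty and monochromatic. After replacing $S$ by $-S$ if necessary, we have $\inp xy\le\gamma d$ for all $y\in R$ and $x\in S$. The Hamming distance between $R$ and $S$ is then at least $r=(1-\gamma)d/2$. Let $f$ be the distance to $R$, and let $a=\Ex f$. Since $f=0$ on $R$ and $f\ge r$ on $S$,
\[
\frac{|R||S|}{4^d}\le\exp\left(-\frac{2a^2+2\max(r-a,0)^2}d\right)\le e^{-r^2/d}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cube}]
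Let $k=\signrank_\epsilon(\cQ^d_\gamma)$. The defining representation gives $k\le d$. By Corollary~\ref{cor:density} and Lemma~\ref{lem:cube}, we have $k\ln(32d^2/\beta)\ge(1-\gamma)^2d/4$, which is the lower bound.

Now suppose that $\beta\le\gamma/2$, so that $b\ge1$. Partition $[d]$ into $q=\lceil d/b\rceil$ blocks of size at most $b$. Read the $s$-th block of $x$ as the binary expansion of an integer $z_s(x)\in\{0,\dots,2^b-1\}$, and set
\[
v_x=(1,z_1(x),\dots,z_q(x))\in\RR^{q+1}.
\]
Given a row $y$, choose $j\in[d]$ uniformly, and let $s$ be its block. The value $x_jy_j$ is a function of $z_s(x)$ with at most $2^b-1$ sign changes. Draw $\ell$ for this function from Lemma~\ref{lem:threshold} with $w=2^b$. Then $\ell(z_s(x))=\inp u{v_x}$ for a random vector $u$ that does not depend on $x$, and
\[
\Ex\sign\inp u{v_x}=\frac{\inp xy}{2^bd}.
\]
On a defined entry, this has the correct sign and absolute value greater than $\gamma2^{-b}\ge\beta$. So~\eqref{eq:advantage} holds, and $k\le q+1$.
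\end{proof}

\paragraph{Large-margin half-spaces on the sphere.}
Let $\sigma$ be the uniform probability measure on $\Sph$, and let $B$ be the Euclidean unit ball. We combine two classical inequalities. Urysohn's inequality (see~\cite{AGM15}) says that a compact convex set $K\subset\RR^d$ with support function $h(y)=\max_{z\in K}\inp zy$ satisfies
\begin{equation}\label{eq:urysohn}
\vol(K)/\vol(B)\le(\Ex_\sigma h)^d .
\end{equation}
Concentration on the sphere (see~\cite[Section~5.1]{Ver18}) says that, for an absolute constant $c_0>0$, every $1$-Lipschitz function $h\colon\Sph\to\RR$ satisfies
\begin{equation}\label{eq:levy}
\sigma\bigl(|h-\Ex_\sigma h|\ge s\bigr)\le2e^{-c_0ds^2}\qquad\text{for all }s\ge0 .
\end{equation}

\begin{lemma}\label{lem:sphere}
There is an absolute constant $C_0$ such that for every $d\ge2$ there is a finite set $X\subset\Sph$, with no two points orthogonal, that has the following property. Let $\gamma\ge0$, $t\ge1$ and $\xi\in\{\pm1\}$. If $R,S\subseteq X$ satisfy $|R|\ge e^{-t}|X|$ and $\xi\inp xy\le\gamma$ for all $y\in R$, $x\in S$, then
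\[
|S|\le2\bigl(\gamma+C_0\sqrt{t/d}\bigr)^d|X| .
\]
\end{lemma}

\begin{proof}
Let $\theta=d^{-1/2}$. Partition $\Sph$ into finitely many measurable pieces of positive measure and diameter at most $\theta$, and let $\tau$ be the least measure of a piece. Subdivide the pieces so that all measures lie in $[\tau,2\tau]$. If there are now $n$ pieces, each has measure at least $1/(2n)$. Form $X$ by choosing one point from each piece in turn, avoiding the null set of points orthogonal to an earlier choice.

Let $R,S$ be as in the statement, with $S\ne\emptyset$, and let $R',S'$ be the unions of the corresponding pieces. Then
\[
\sigma(R')\ge\frac{e^{-t}}2,\qquad\sigma(S')\ge\frac{|S|}{2n},\qquad\xi\inp xy\le\gamma+2\theta\quad\text{for all }y\in R',\ x\in S'.
\]
Let $K$ be the closed convex hull of $\xi S'\cup\{0\}$. Since $K\subseteq B$, its support function $h$ is $1$-Lipschitz. Also $h\le\gamma+2\theta$ on $R'$. By~\eqref{eq:levy},
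\[
\Ex_\sigma h\le\gamma+2\theta+\sqrt{\frac{t+\ln4}{c_0d}}\le\gamma+C_0\sqrt{t/d}.
\]
Finally, $K$ contains $\{a\xi x:0\le a\le1,\ x\in S'\}$, which has volume $\sigma(S')\vol(B)$. So~\eqref{eq:urysohn} gives $|S|/(2n)\le(\Ex_\sigma h)^d$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sphere}]
The upper bound comes from the defining representation. Let $k\le d$ be the approximate sign-rank of the restriction of $\cH^d_\gamma$ to $X\times X$, with $X$ from Lemma~\ref{lem:sphere}. The rectangle given by Theorem~\ref{thm:main} satisfies the hypothesis of that lemma with $t=\ln4$ and some $\xi$. With $C=C_0\sqrt{\ln4}$, we get
\[
\left(\gamma+\frac C{\sqrt d}\right)^d\;\ge\;\frac1{16}\left(\frac\beta{24k^2}\right)^{k-1}\;\ge\;\left(\frac\beta{32d^2}\right)^k .
\]
Taking logarithms finishes the proof.
\end{proof}

\paragraph{Probabilistic sign-rank.}

\begin{proof}[Proof of Corollary~\ref{cor:prob}]
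The upper bound uses Newman's sampling argument~\cite{New91}. Let $r=\widetilde{\signrank}_{1/4}(A)$, and draw $T=\lceil72\ln(2n^2)\rceil$ independent matrices from a distribution attaining $r$. By Hoeffding's inequality, a given defined entry is wrong in more than $T/3$ of them with probability at most $e^{-T/72}\le1/(2n^2)$. Fix a sample in which this happens for no entry, and write its $l$-th matrix as $\sign\inp{u_i^l}{v_j^l}$ with vectors in $\RR^r$.

Set $v_j=(v_j^1,\dots,v_j^T)$. Let $\eta_i$ choose $l\in[T]$ uniformly and output the vector with $u_i^l$ in block $l$ and zeros elsewhere. Proposition~\ref{prop:dual} gives $\signrank_{1/3}(A)\le Tr$.

For the lower bound, take $A=\cQ^d_{1/2}$ with $d=\lfloor\log_2n\rfloor$, padded with $\star$ entries. For uniform $j\in[d]$, the rank-one matrix $(x_jy_j)_{y,x}$ is wrong on each defined entry with probability less than $1/4$. Hence $\widetilde{\signrank}_{1/4}(A)=1$, while $\signrank_{1/3}(A)=\Omega(d/\log d)$ by Theorem~\ref{thm:cube}.
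\end{proof}

\section{Optimality of the rectangle theorem}\label{sec:optimal}

\begin{proof}[Proof of Theorem~\ref{thm:optimal}(a)]
Take $X$ from Lemma~\ref{lem:sphere}, and let $A_{y,x}=\sign\inp xy$ for $y,x\in X$. No two points of $X$ are orthogonal, so $A$ is a total sign matrix of sign-rank at most $d$. The lemma with $\gamma=0$ shows that a monochromatic rectangle with $|R|\ge e^{-t}|X|$ has
\[
|S|\le2\bigl(C_0\sqrt{t/d}\bigr)^d|X|\le(2C_0^2t/d)^{d/2}|X| .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:optimal}(b)]
Let $b=\lfloor\log_2(1/\beta)\rfloor-1$. Since $\beta\le1/4$, we have $b\ge1$ and $b\ge\frac13\log_2(1/\beta)$. Take $A=\cQ^{D}_{1/2}$ with $D=(d-1)b$. The last assertion of Theorem~\ref{thm:cube} gives $\signrank_\epsilon(A)\le d$. By Lemma~\ref{lem:cube}, every monochromatic rectangle has density at most $e^{-D/16}\le\beta^{(d-1)/48}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:optimal}(c)]
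Let $D=d-1$, and let $q$ be the largest odd integer not exceeding $1/(3D\beta)$. The assumption on $\beta$ gives $q\ge3$ and $q\ge1/(6D\beta)$. For $y,x\in\{0,\dots,q-1\}^D$, define
\[
\phi_{y,x}=\frac{2\pi\inp xy}q,\qquad A_{y,x}=\sign\cos\phi_{y,x}.
\]
The cosine never vanishes, because $q$ is odd.

The function $z\mapsto\sign\cos(2\pi z/q)$ changes sign at most $2Dq$ times on $\{0,\dots,Dq^2\}$. Apply Lemma~\ref{lem:threshold} to it with $w=3Dq\le1/\beta$. For fixed $y$, each $\ell(\inp xy)$ is a linear function of $v_x=(1,x)\in\RR^d$. Thus~\eqref{eq:advantage} holds, and $\signrank_\epsilon(A)\le d$.

Let $R\times S$ be a non-empty rectangle on which $A$ equals $\xi\in\{\pm1\}$, and put $\lambda=\sqrt{q^D/(|R||S|)}$. Each $a\in\{1,2\}$ is invertible modulo $q$, so the matrix $(e^{\mathrm ia\phi_{y,x}})_{y,x}$ has orthogonal rows and operator norm $q^{D/2}$. Hence the average of $\cos(a\phi_{y,x})$ over $R\times S$ has absolute value at most $\lambda$. On the rectangle,
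\[
\xi\cos\phi_{y,x}=|\cos\phi_{y,x}|\ge\cos^2\phi_{y,x}=\frac{1+\cos2\phi_{y,x}}2 .
\]
Averaging gives $\lambda\ge(1-\lambda)/2$, that is, $|R||S|\le9q^D$. The density of the rectangle is therefore at most $9q^{-D}\le9(6d\beta)^{d-1}$.
\end{proof}

\end{document}
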